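# Reversal and Dominance of Period Adding Windows in Long Tailed Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long tailed unimodal maps model mixed mode oscillations. Their periodic windows $RL^k$ have been argued to be reversed and to dominate all other windows. We prove sharp versions of both statements for the families $\beta g(x)-\mu$. Each word $RL^k$ is superstable at no more than two values of $\mu$, and period adding begins at an explicit value of $\beta$. For rapidly decaying tails and large $\beta$, all other windows and all chaos together occupy a fraction asymptotic to $2/|\lambda_p|$ of the period adding range, where $\lambda_p$ is the multiplier of the unstable fixed point. We obtain asymptotically exact widths for the windows $RL^kRL^{j_1}\cdots RL^{j_m}$ with $j_i\le k-2$, uniformly in the word. For algebraic tails the dominance fails and the scaling exponent changes.

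## I. Introduction

Mixed mode oscillatory (MMO) systems alternate large and small oscillations. Their return maps are often nearly one dimensional, with one sharp maximum and a long flat tail. Two features recur in their bifurcation diagrams. Period doubling sequences are undone as a primary parameter increases. When a secondary parameter is changed, this gives way to period adding, in which wide windows $RL^k$ are separated by thin chaotic bands.

Raghavan and Ananthakrishna [1] traced both features to the shape of the map. They argued that the cycles $RL^k$ form nested isolas, and that the window $RL^kR^m$ is narrower than $RL^k$ by a factor $|\lambda_p|^{-m}$. Their argument is heuristic. It yields a relation between slopes, which they checked numerically, and infers the widths from it. It does not estimate the total width left to other windows and to chaos.

Reversals were studied earlier in [2,3]. Rigorous global results have concentrated on monotone families [4,5] and on the connectedness of entropy level sets for unimodal quadratic rational maps [6,7]. These results do not count reversals along a prescribed line of parameters.

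Window widths are usually found by rescaling the return map to a standard form [8]. Near a fixed homoclinic parameter this is rigorous, and gives the factor $|\lambda_p|^{-m\ell/(\ell-1)}$ for a critical point of order $\ell$ [9,10]. Homburg and Young [11] showed that chaotic parameters have positive density at a saddle-node bifurcation. These results concern one fixed family. They give no control when the tail becomes flat, which is the situation of [1].

*Here we prove the dominance of the windows $RL^k$ with a sharp constant, and derive a width formula that holds uniformly for a large class of words.* The formula shows when the exponent of [1] is correct and how it crosses over to that of [9,10]. It also shows that a thin chaotic band is mostly filled by just two windows. We first count the reversals of $RL^k$ exactly, and then derive the scaling relations. The Appendix treats algebraic tails, which include the example map of [1].

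## II. Dynamics of the long tailed maps

We place the critical point at the origin and consider
$$f(x)=\beta g(x)-\mu,\qquad \beta>0. \tag{1}$$
The function $g$ is even and $C^1$, and is $C^2$ away from $0$. We assume $g(0)=1$, $g'<0$ on $(0,\infty)$ and $g(\infty)=0$. As in [1], increasing the primary parameter $\mu$ lowers the whole map. We call the limiting level $-\mu$ of the tail the *floor*.

For $x>0$ put $\nu=-xg'/g$ and $\theta=x\nu'/\nu$. We use two conditions.

**(C)** The function $s\mapsto\log(1-g(e^s))$ is strictly concave.

**(T)** We have $\nu(x)\to\infty$ as $x\to\infty$. There are constants $B\ge1$ and $\sigma>0$ with $0\le\theta\le B$ and $\theta+\nu\ge1+\sigma$.

For $\ell>1$, the function $e^{-|x|^\ell}$ satisfies both conditions. The function $(1+|x|^\ell)^{-1}$ satisfies (C), and all of (T) except $\nu\to\infty$.

The word of a superstable cycle records the sides, $L$ or $R$, visited by $f(0),f^2(0),\dots$ before the return to $0$. Thus $RL^k$ has period $k+2$. The *window* of the cycle is the largest interval of $\mu$ over which it continues as an attracting cycle. We write $Df^j$ for the derivative of the $j$th iterate.

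### A. Reversal of bifurcation sequences

Put $b=1-g$ on $[0,\infty)$ and $v=f(0)=\beta-\mu$, so that $f(x)=v-\beta b(|x|)$.

**Theorem 1.** *Assume (C). There are numbers $\beta_0^*<\beta_1^*<\cdots$ such that $RL^k$ is superstable at no value of $\mu$ if $\beta<\beta_k^*$, at one if $\beta=\beta_k^*$, and at exactly two, $\mu_k^-<\mu_k^+$, if $\beta>\beta_k^*$. The existing pairs are nested:*
$$\mu_0^-<\mu_1^-<\mu_2^-<\cdots<\mu_2^+<\mu_1^+<\mu_0^+ .$$
*All the words $RL^k$ occur if and only if*
$$\beta\ge\beta_*:=\min_{x>0}\frac{2x}{1-g(x)} .$$

*Proof.* For $v>0$ define
$$z_0=0,\qquad z_{i+1}=b^{-1}\big((v+z_i)/\beta\big),$$
with the value $+\infty$ if the argument is at least $1$. Then $f(\pm z_{i+1})=-z_i$. Hence $RL^k$ is superstable exactly when $z_{k+1}=v$.

Where finite, $z_i$ increases strictly with $i$ and decreases strictly with $\beta$, from $\infty$ to $0$. The equation therefore has one solution $\beta=\beta_k(v)$, and $\beta_k<\beta_{k+1}$.

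We use the change of variables of geometric programming [12]. By (C), $\log b^{-1}(e^s)$ is convex and increasing in $s$. Sums of log-convex functions are log-convex. By induction, $\log z_i$ is a convex function of $(\log v,\log\beta)$. The set $\{\log z_{k+1}\le\log v\}$ is thus convex, so $\log\beta_k$ is convex in $\log v$.

On its graph, $\log b(v)=\log(v+z_k)-\log\beta$. Along a line segment in the graph, the left side would be strictly concave and the right side convex. So the graph contains no segment. Also $\beta_k(v)\ge v/b(v)$, which tends to infinity as $v\to0$ and as $v\to\infty$. This gives the count and the nesting, with $\beta_k^*=\min\beta_k$.

If $\beta\ge\beta_*$, choose $v$ with $2v\le\beta b(v)$. By induction $z_i<v$ for all $i$, so $\beta>\beta_k^*$ for all $k$.

Conversely, suppose all the words occur. The nested compact sets $\{v:\beta_k(v)\le\beta\}$ then have a common point $v$. There $z_i$ increases to a limit $z\le v$, and $\beta b(z)=v+z\ge2z$. Hence $\beta\ge\beta_*$. ∎

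For $g=(1+|x|^\ell)^{-1}$ the threshold is $\beta_*=2\ell(\ell-1)^{1/\ell-1}$.

### B. Scaling relations for periodic orbits

We now assume (T) and let $\beta\to\infty$. *All symbols $o(1)$ and $\sim$ are uniform in the words, points and parameters concerned.* Positive constants $c,C$ depend only on $g$.

Let $x_s$ be the largest root of $\beta|g'|=1$, and put $n=\nu(x_s)$. Then $n\to\infty$. For example, $n\sim2\log\beta$ when $g=e^{-x^2}$.

Measure $x$ and $\mu$ in units of $x_s$. Then $f=F-\mu$ with $F'(1)=-1$ and $F(1)=1/n$. From now on $\nu$ and $\theta$ refer to $F$. Set
$$\varepsilon=\frac{\log n}{n},\qquad Z=[1-2\varepsilon,\,1+2\varepsilon].$$

Condition (T) gives $nx^B\le\nu\le n$ for $x\le1$, and $n\le\nu\le nx^B$ for $x\ge1$. Moreover $|F'|=\nu F/x$ and $F''/|F'|=(\nu+1-\theta)/x$. Hence $F$ is convex on $[1/2,\infty)$, and
$$F(x)\sim n^{-1}e^{-n(x-1)},\quad |F'|\sim nF,\quad F''\sim n|F'|\qquad\text{on }Z, \tag{2}$$
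$$F(y)\le y^{-n},\qquad |F'(y)|\le y^{B-n}\qquad\text{for }y\ge1. \tag{3}$$

The left branch touches the diagonal at $x=-1$ when $\mu=\mu^*:=1+1/n$. We take $0\le\mu<\mu^*$, so that $f(x)>x$ for $x\le0$. For $\mu\in Z$, the positive fixed point satisfies $p\in Z$ and $F(p)\sim2$. Therefore
$$|\lambda_p|\sim2n .$$

#### 1. The channel and the tail

A *passage* is an orbit segment $x_0<\dots<x_j=y$ with $j\ge1$, $x_0\ge-\mu$, $x_{j-1}<0$ and $y\le1+2\varepsilon$.

**Lemma 1.** *In a passage, $x_0,\dots,x_{j-1}\in-Z$.*

*(a) If $y+\mu\ge\varepsilon/2$, then*
$$Df^j(x_0)\ge(1-o(1))\,n(y+\mu),\qquad \sum_{i<j}\frac1{Df^{j-i}(x_i)}\le\frac{C\varepsilon}{y+\mu}.$$

*(b) If $x_0+\mu\le1/(10n)$, then $Df^j(x_0)\le Cn(y+\mu)\log^2n$.*

*Proof.* The first claim follows from $F(x_{j-1})=y+\mu\le3$ and (2).

Put $d_i=x_{i+1}-x_i$. By convexity, $f'(x_i)\ge d_i/d_{i-1}$ for $1\le i<j$, and $f'(x_i)\le d_{i+1}/d_i$ for $i\le j-2$.

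(a) By (2),
$$0\le x_{j-1}+\mu\le\frac{\log(n(y+\mu))+2}{n}=o(y+\mu).$$
Thus $d_{j-1}\sim y+\mu$. Since $d_0\le F(x_0)\sim f'(x_0)/n$, the bound $Df^j(x_0)\ge f'(x_0)d_{j-1}/d_0$ proves the first estimate. For the second, use $Df^{j-i}(x_i)\ge d_{j-1}/d_{i-1}$ when $i\ge1$, and $\sum_{i\le j-2}d_i\le4\varepsilon$.

(b) We have $f'(x_{j-1})\sim n(y+\mu)$, which settles $j=1$. For $j\ge2$, we have $f'(x_{j-2})\sim n(x_{j-1}+\mu)\le C\log n$. Also $d_0\ge F(\mu^*)-1/(10n)\ge c/n$. Hence $Df^{j-2}(x_0)\le d_{j-2}/d_0\le C\log n$. ∎

Write $\xi_i(t)=f^i(t-\mu)$ for the orbit starting at height $t$ above the floor, and $\xi_i=\xi_i(0)$. Its derivatives are
$$\Lambda_k=\partial_t\xi_k=Df^k(\xi_0),\qquad P_k=-\partial_\mu\xi_k=\sum_{i=0}^kDf^{k-i}(\xi_i). \tag{4}$$

While $\xi_0,\dots,\xi_{k-1}$ are negative, $P_k\ge1$. By induction on $k\ge1$, as $\mu$ decreases from $\mu^*$, the point $\xi_k$ rises monotonically from below $-1$ to above $2$. Let $I_k$ be the parameter interval in this rise on which $|\xi_k-1|\le\frac32\varepsilon$.

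On $I_k$ the points $\xi_0,\dots,\xi_k$ form a passage. Thus $\mu\in Z$, $F(\xi_{k-1})\sim2$ and $\xi_{k-1}=-1+(1+o(1))\varepsilon$. If $k\ge2$, then $F(\mu)=\xi_1-\xi_0\le4\varepsilon$. Consequently
$$\mu=1+o(\varepsilon),\qquad \xi_{k-1}+\mu\sim\varepsilon\qquad(\mu\in I_k,\ k\ge2). \tag{5}$$

**Lemma 2.** *Let $\mu$ range over $I_k$, and let $t$ increase from $0$ until $\xi_k(t)=1+2\varepsilon$. Then $\Lambda_k$ and $P_k$ are constant up to a factor $1+o(1)$. Moreover $n\le\Lambda_k\le Cn\log^2n$ and $\Lambda_k\le P_k$.*

*Proof.* Each such pair $(t,\mu)$ is reached from $(0,\max I_k)$ by first decreasing $\mu$ and then increasing $t$. Along this path
$$0\le d\xi_i\le \frac{d\xi_k}{Df^{k-i}(\xi_i)}.$$
By Lemma 1(a), the total displacement of $\xi_0,\dots,\xi_{k-1}$ is at most $C\varepsilon^2$. By (2), each product in (4) changes by a factor $e^{O(n\varepsilon^2)}=1+o(1)$. The remaining bounds follow from Lemma 1 and (4). ∎

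Without an argument, $\Lambda_k$ and $P_k$ now denote their values on $I_k$.

The height of $f^2(x)$ above the floor is the even function
$$\phi(x)=F(f(x)).$$
Define $x_*>0$ by $f(x_*)=1+\frac32\varepsilon$, and put $X=[-x_*,x_*]$. By (2), $x_*=1-(1+o(1))\varepsilon$.

**Lemma 3.** *On $X$ we have $\phi\le2n^{-5/2}$ and $|\partial_\mu\phi|\le2n^{-3/2}$. Also $\phi'(x_*)\sim(1+\mu)n^{-1/2}$, and*
$$\frac{x\phi''(x)}{\phi'(x)}\ge\sigma+\tfrac12n^2x^B\qquad(0<x\le x_*). \tag{6}$$

*Proof.* The first three claims follow from (2) and convexity. With $y=f(x)$ we have $\phi'=|F'(x)||F'(y)|$. Thus
$$\frac{x\phi''}{\phi'}=\theta(x)-\nu(x)-1+\nu(x)\frac{F(x)}{y}\big(\nu(y)+1-\theta(y)\big).$$
Here $F(x)\ge y\ge1$, so the right side is at least $\theta(x)+\nu(x)-1+(n-B-1)\nu(x)$. Now apply (T) and $\nu(x)\ge nx^B$. ∎

#### 2. The windows $RL^k$

**Theorem 2.** *For large $\beta$ there are windows $W_0<W_1<\cdots$ of the words $RL^k$, accumulating at $\mu^*$. Let $\Gamma_k$ be the gap between $W_{k-1}$ and $W_k$. Uniformly in $k\ge1$,*
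$$|\Gamma_k|\sim\frac{2\varepsilon}{P_k},\qquad \frac{c}{|\lambda_p|\log n}\le\frac{|\Gamma_k|}{|W_k|}\le\frac{2+o(1)}{|\lambda_p|}. \tag{7}$$
*The upper bound is attained for $k=1$. Together the gaps occupy a fraction $\sim2/|\lambda_p|$ of the interval between $W_0$ and $\mu^*$.*

*Proof.* **Interior of the window.** Suppose $-x_*\le\xi_k\le x_*-2/n$, and let $K=[\xi_k,\xi_k+1/n]$. On $K$ we have $f^{k+2}(x)=\xi_k(\phi(x))$. By Lemmas 1(b) and 3, this map sends $K$ into itself.

If $\xi_k\le-x_*+1/n$, its derivative is at most $Cn^{-1/2}\log^3n$ in modulus. Otherwise $|x|\le x_*-1/n$ on $K$, and (6) gives $|\phi'|\le e^{-cn}$. In both cases it is a contraction. Its fixed point varies continuously with $\mu$ and passes through $0$. This defines $W_k$. For $k=0$ the same argument applies with $\partial_t\xi_0=1$.

**The lower end, for $k\ge1$.** The attracting continuation cannot reach $x=x_*$. Indeed, by Lemmas 1(a) and 3, its multiplier there would be at least $cn^{1/2}$. Since $x\ge\xi_k$, the window ends with $x_*-2/n\le\xi_k\le x_*$. Thus $\xi_k=1-(1+o(1))\varepsilon$ at this end.

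**The upper end.** When $\xi_k=-x_*$, the parameter enters $I_{k+1}$. There the largest point $y$ of the cycle solves $y=\xi_{k+1}(F(y))$. By Lemma 2, the multiplier $M$ is negative and
$$|M|\sim\Lambda_{k+1}|F'(y)|,\qquad y-\xi_{k+1}\sim\Lambda_{k+1}F(y)\sim|M|/n .$$
Since $\Lambda_{k+1}=n^{1+o(1)}$, Eq. (2) shows that $M$ first reaches $-1$ when $\xi_{k+1}=1+(1+o(1))\varepsilon$.

Across $\Gamma_k$, therefore, $\xi_k$ moves by $(2+o(1))\varepsilon$. Lemma 2 gives the first relation in (7). The windows accumulate at $\mu^*$ because, for each smaller $\mu$, the floor orbit leaves the negative axis in finite time.

**The ratio.** By (2) and (5), $\xi_{k-1}$ runs from $-1+o(\varepsilon)$ to $-1+(1+o(1))\varepsilon$ as $\mu$ decreases across $W_k$. Its speed $P_{k-1}(\mu)$ is nondecreasing along the way, by convexity. At the lower end this speed is $\sim P_k/(2n)$. Hence
$$|W_k|\ge(1-o(1))\,\frac{2n\varepsilon}{P_k}. \tag{8}$$
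For $k=1$ the speed is constant, so equality holds.

At the upper end, $P_{k+1}\le Cn\log n\,P_{k-1}(\mu)$. We also have $P_{k+1}\ge(1-o(1))P_k$. To see this, compare the parameters with $\xi_{k+1}=1$ and $\xi_k=1$. The first is larger, so the successive left preimages of $1$ lie further right and have larger slopes. Now use (4). It follows that $|W_k|\le C\varepsilon n\log n/P_k$, which completes (7).

Finally, the interval between $W_0$ and $\mu^*$ has length $\sim\varepsilon$, and $|\Gamma_1|\sim\varepsilon/n$. Summing the upper bound in (7) proves the last claim. ∎

#### 3. The windows in a gap

Consider any word
$$w=RL^k\,RL^{j_1}\cdots RL^{j_m},\qquad k\ge2,\quad m\ge1,\quad 0\le j_i\le k-2, \tag{9}$$
and let $N$ be its period.

**Theorem 3.** *For all large $\beta$, independently of $w$, exactly one parameter $\mu_w\in I_k$ is superstable with word $w$. At this parameter put $\Lambda=|Df^{N-2}(f^2(0))|$, and let $r$ be the least positive root of*
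$$\Lambda\,|Df^2(r)|=1. \tag{10}$$
*Let $J$ be the interval around $f^{k+2}(0)$ that $f^{N-k-2}$ maps monotonically onto $[-r,r]$. Then, uniformly in $w$, the window has width*
$$|W(w)|\sim|J|/P_k . \tag{11}$$

*Proof.* Fix $x_*$ at its value for $\mu=\min I_k$. Then $-x_*\ge\xi_{k-1}$ throughout $I_k$. Since $|I_k|\le C\varepsilon/n$, Lemma 3 remains valid for this fixed $X$.

**Step 1: inverse branches.** Using the inverse of $F$ on the positive axis, put
$$\mathsf L(y)=-F^{-1}(y+\mu),\qquad H_j=-\mathsf L^{j+1}.$$
The branch $H_j$ corresponds to the block $RL^j$.

Let $j\le k-2$ and $-x_*\le y\le1+2\varepsilon$. The points $x_i=\mathsf L^{j+1-i}(y)$ satisfy $x_i\ge\xi_{i+s}$, where $s=k-2-j$. They form a passage, with $y+\mu\ge\varepsilon/2$ by (5). In particular
$$1-(1+o(1))\varepsilon\le H_j(y)\le\mu .$$
Lemma 1(a) and (2) give
$$|H_j'|\le\frac{1+o(1)}{n(y+\mu)},\qquad \left|\frac{H_j''}{H_j'}\right|\le\frac{C\log n}{y+\mu}. \tag{12}$$

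The slope $f'$ increases on $-Z$. Comparison with the floor orbit and (4) yield
$$\partial_\mu x_i=\sum_{q=1}^{j+1-i}\frac1{Df^q(x_i)}\le\frac{P_k(\mu)}{Df^{k-i-s}(\xi_{i+s})}.$$
Applying Lemma 1(a) to the floor orbit, we obtain $|\partial_\mu H_j|\le P_k/n$ and $\sum_i\partial_\mu x_i\le C\varepsilon P_k$. The latter implies $|\partial_\mu\log|H_j'||\le CP_k\log n$.

Put $G=H_{j_1}\circ\cdots\circ H_{j_m}$ on $X$. Every factor except the innermost acts on $Z$, where $|H_j'|\le1/n$. The chain rule gives
$$|G'|\le n^{1-m},\qquad |\partial_\mu G|\le2P_k/n, \tag{13}$$
$$\big|\partial_x\log|G'|\big|\le\frac{C\log n}{x+\mu},\qquad \big|\partial_\mu\log|G'|\big|\le CmP_k\log n. \tag{14}$$

**Step 2: the branch of cycles.** A point $x\in X$ returns to itself along $w$ exactly when
$$E(x,\mu):=\xi_k(\phi(x))-G(x)=0 .$$
Lemmas 2 and 3 and Eq. (13) give $\partial_\mu E\sim-P_k$. Since $\Lambda_k\phi=o(1/n)$, the function $E$ has opposite signs at the two ends of $I_k$. There is thus a unique solution $\mu(x)$, and $\mu_w=\mu(0)$.

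The multiplier and the slope of this branch satisfy
$$M(x)=(1+o(1))\frac{\Lambda_k\phi'(x)}{G'(x)},\qquad \left|\frac{d\mu}{dx}\right|\sim\frac{|G'|\,|1-M|}{P_k}.$$
We have $M(0)=0$ and $|M(\pm x_*)|\ge cn^{1/2}$. Let $x_-<0<x_+$ be the first points where $|M|=1$. Then $\mu(x)$ is monotone between them, and the ends of $W(w)$ are $\mu(x_\pm)$.

Since $Df^2=\phi'$ and $\Lambda\sim\Lambda_k/|G'(0)|$, Lemma 3 also shows that $r$ exists and lies in $(0,x_*)$.

**Step 3: freezing the parameter.** Within the window,
$$P_k|\mu-\mu_w|\le C\min(\varepsilon,n^{1-m}).$$
By (14), replacing $\mu$ by $\mu_w$ changes $G'$ by a factor $1+o(1)$.

The same holds for $\phi'(x_\pm)$. Indeed, with $y=f(x_\pm)$,
$$|\partial_\mu\log|\phi'||=F''(y)/|F'(y)|\le Cny^B .$$
If $y\le2$, the bound $|I_k|\le C\varepsilon/n$ suffices. Suppose $y>2$. By (14), $|G'|$ varies along the attracting branch by a factor at most $e^{C\log^2n}$. Using $|M(x_\pm)|=1$, $\Lambda_k\le P_k$ and (3), we get
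$$|\mu(x_\pm)-\mu_w|\le e^{C\log^2n}|x_\pm\phi'(x_\pm)|\le e^{C'\log^2n}y^{B+1-n}.$$
Its product with $ny^B$ tends to zero.

From here on, $\phi$ and $G$ are evaluated at $\mu_w$. For $u=|x_\pm|$ we have shown that
$$\frac{\phi'(u)}{\phi'(r)}\sim\frac{G'(x_\pm)}{G'(0)} .$$
Taking logarithms and using (6) and (14),
$$\sigma\left|\log\frac ur\right|+\frac{n^2}{2B}\,|u^B-r^B|\le o(1)+Cu\log^2n. \tag{15}$$

Put $\rho=\min\{r,(\mu-r)/\log n\}$. We claim that $|u-r|=o(\rho)$. If $u\le n^{-1/B}$, the first term in (15) gives $u\sim r$, which suffices. Otherwise the second term gives
$$|u-r|\le\frac{Cu\log^2n}{n^2u^B}.$$
For $u\le1/2$ this is at most $Cu\log^2n/n=o(\rho)$. For $u>1/2$ it is $o(1/n)$, while $\rho\ge c/n$. The claim follows.

**Step 4: the width.** By (14), $|G'|$ varies by a bounded factor within distance $\rho$ of $\pm r$ in $X$. Since $J=G([-r,r])$, it follows that $|J|\ge c\rho\,|G'(\pm r)|$. Consequently
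$$|G(x_+)-G(x_-)|\sim|J| .$$
Moreover, $\phi$ is even and $\Lambda_k|\phi'(x_\pm)|\sim|G'(x_\pm)|$. Hence
$$\Lambda_k|\phi(x_+)-\phi(x_-)|\le o(\rho)\max|G'(x_\pm)|=o(|J|).$$
Thus $|E(x_+,\mu_w)-E(x_-,\mu_w)|\sim|J|$. Since $\partial_\mu E\sim-P_k$ and $\mu_w$ lies between $\mu(x_-)$ and $\mu(x_+)$, this difference is also $\sim P_k|W(w)|$. ∎

**Corollary.** *Every word (9) satisfies*
$$|W(w)|\le\left(\frac{1+o(1)}{|\lambda_p|}\right)^m|W_k| .$$
*For $k\ge2$ and all $m\ge1$, with $\mu$ and $\lambda_p$ evaluated at the superstable parameter,*
$$|W(RL^kR^m)|\sim\frac{2}{P_k}\,|\lambda_p|^{-m}\log\frac{\mu+r}{\mu-r}. \tag{16}$$
*In particular,*
$$|W(RL^kR^m)|\sim\tfrac12|\Gamma_k|\,|\lambda_p|^{1-m}\qquad(1\le m\le n). \tag{17}$$

*Proof.* By (12), $|H_{j_m}(X)|\le(1+o(1))\varepsilon$. Each further block contracts by at most $(1+o(1))/(2n)$. The first claim follows from (8) and (11).

For $RL^kR^m$ we have $G=H_0^m$. By (2),
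$$|H_0([-r,r])|\sim n^{-1}\log\frac{\mu+r}{\mu-r}.$$
For $i\ge2$, the $i$th image lies within $C\varepsilon n^{1-i}$ of $p$. The slopes there are $\lambda_p(1+O(\varepsilon n^{2-i}))$. These errors have sum $O(\varepsilon)$, which proves (16).

If $m\le n$, then $\log\Lambda\le Cn\log n$. Integrating (6) gives $x_*-r\le C\varepsilon$. Thus $c\varepsilon\le\mu-r\le C\varepsilon$, and the logarithm in (16) is $\sim\log n$. Equation (17) follows from (7). ∎

Equation (16) contains the crossover between the two earlier laws. For $m\le n$ it confirms the exponent of [1]. Now fix a large $\beta$ and $k$, and let $m\to\infty$. If $|g'(x)|\asymp x^{\ell-1}$ at the origin, (10) gives $r\asymp|\lambda_p|^{-m/(\ell-1)}$. The width is then of order $|\lambda_p|^{-m\ell/(\ell-1)}$, as in [9,10].

By (17), the window $RL^kR$ fills half of its gap. The other half is also periodic.

**Theorem 4.** *Uniformly in $k\ge2$, all but $o(|\Gamma_k|)$ of the gap $\Gamma_k$ consists of two parts of asymptotically equal length. One is the window $RL^kR$. On the other there is an attracting cycle of period $2k+2$. Hence the parameters in $\Gamma_k$ without an attracting cycle have measure $o(|W_k|/|\lambda_p|)$.*

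*Proof.* Write $\xi_k=1+s\varepsilon$. Up to errors $o(1)$, the gap corresponds to $-1\le s\le1$. The window $RL^kR$ has length $\sim|\Gamma_k|/2$. By the bounds on $H_0$ in Step 1, it lies in $-1-o(1)\le s\le o(1)$.

Fix $\delta>0$ and let $\delta\le s\le1-\delta$. On $K=[\xi_k,\xi_k+1/n]$ consider
$$S(y)=f^{k+1}(y)=\xi_k(t),\qquad t=F(y)\asymp n^{-1-s}.$$
Lemma 1(b) and (5) give $\xi_{k-1}(t)-\xi_{k-1}=o(1/n)$ and $|S'|\le Cn\log^3n$. The orbit up to time $k-1$ therefore stays on the convex branch. Convexity gives
$$S(y)\ge\xi_k+\Lambda_kt\ge1+cn^{\delta-1}.$$

By (3), both $F$ and $|F'|$ are at most $e^{-cn^\delta}$ at $S(y)$. Lemma 2 now shows that $S^2$ maps $K$ into itself and is a contraction. As $S(K)$ lies to the right of $K$, its fixed point has period $2k+2$ under $f$. Let $\delta\to0$ and apply (7). ∎

## III. Concluding comments

The slope relation of [1] is essentially Eq. (10). The step from slopes to widths depends on the tail. For a rapid tail, $|Df^2|$ rises so steeply that $r$ hardly changes while $m\le n$. The width then carries only the factor $|\lambda_p|^{-m}$. For much larger $m$, the radius $r$ shrinks into the neighbourhood of the critical point, whose order changes the exponent.

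Dominance also depends on how fast the tail decays. Under (T), everything outside the windows $RL^k$ occupies a fraction $\sim2/|\lambda_p|$ of the period adding range. For the algebraic tails treated below, a single secondary window keeps a positive share.

The results have three limitations. They concern even maps with an additive primary parameter. The estimates in Section II B are asymptotic, and $n$ grows only logarithmically with $\beta$ for Gaussian tails. Finally, we count all reversals only for $RL^k$, and prove uniqueness in $I_k$ only for the words (9). We do not settle whether every admissible word occurs at most twice.

## Appendix

Let $g=(1+|x|^\ell)^{-1}$ with $\ell>1$. For $\ell=4$, each map-L of [1] with a maximum at its critical point is affinely conjugate to a map (1), although its parameter lines differ from ours.

In units of $\beta^{1/(\ell+1)}$ we have
$$f(x)=\frac1{\eta^\ell+|x|^\ell}-\mu,\qquad \eta=\beta^{-1/(\ell+1)} .$$

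**Theorem 5.** *Fix $k\ge1$. There are constants $A,A'>0$ such that, as $\beta$ and $m$ tend to infinity independently, $RL^kR^m$ has a window of width*
$$|W|\sim A\,r\,|\lambda_p|^{-m},\qquad\text{where}\quad r(\eta^\ell+r^\ell)=A'|\lambda_p|^{-m/(\ell-1)} .$$
*Here $\lambda_p$ is evaluated at the superstable parameter.*

*Proof.* First let $\eta=0$. As $\mu$ decreases from the saddle-node value, $\xi_k$ rises to $+\infty$ with speed at least $1$. The fixed point moves with speed $1/(1+|\lambda_p|)<1$. They meet at a parameter $\mu^h>0$, with relative speed $P>0$.

The right inverse branch $H_0(y)=(y+\mu)^{-1/\ell}$ contracts $\log y$ by a factor at most $1/\ell$. Its iterates therefore converge geometrically to $p$, also after a small change of $\eta$ and $\mu$.

Put $G=H_0^m$, and let $m\to\infty$ and $(x,\eta,\mu)\to(0,0,\mu^h)$. The chain rule gives
$$G'\sim\kappa\lambda_p^{-m},\qquad \partial_\mu G\to\partial_\mu p,$$
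where $\kappa\ne0$ is a convergent product. In the same limit, $\phi$ and $\partial_\mu\phi$ tend to zero. Direct differentiation gives, for $x>0$,
$$\phi'(x)\sim\ell^2\big(x(\eta^\ell+x^\ell)\big)^{\ell-1}. \tag{A1}$$

The function $E=\xi_k(\phi)-G$ thus satisfies $\partial_\mu E\to-P$. It has a branch of zeros $\mu(x)$ near $\mu^h$, defined for $x$ in a fixed neighbourhood of $0$.

On the attracting part of this branch, $|\mu(x)-\mu(0)|\le C|\lambda_p|^{-m}$. Hence $\lambda_p^m$ is constant there up to a factor $1+o(1)$. The multiplier is
$$M\sim\Lambda_k\phi'(x)\lambda_p^m/\kappa,$$
where $\Lambda_k>0$ is evaluated at $(\eta,\mu)=(0,\mu^h)$.

By (A1), $|M|$ first reaches $1$ at $x_\pm\sim\pm r$, with $A'=\big(|\kappa|/(\ell^2\Lambda_k)\big)^{1/(\ell-1)}$. Since $\phi'$ is odd, $\int_{x_-}^{x_+}M\,dx=o(r)$. Integrating $|d\mu/dx|\sim|G'|(1-M)/P$ gives the result, with $A=2|\kappa|/P$. ∎

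There are two regimes:
$$|W|\asymp|\lambda_p|^{-m\ell^2/(\ell^2-1)}\quad(r\gg\eta),\qquad |W|\asymp\eta^{-\ell}|\lambda_p|^{-m\ell/(\ell-1)}\quad(r\ll\eta).$$
For $\ell=4$ the exponents are $16/15$ and $4/3$. The first is close to the value $1$ proposed in [1], but differs from it.

For fixed large $m$, the width stays bounded below as $\beta\to\infty$, while the range $0<\mu<\mu^*$ stays bounded. This window therefore keeps a positive share of the range. Under (T), the corresponding share tends to zero.
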